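\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,booktabs}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gauss}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\begin{document}
\title{Conjugacy Class Sizes with Two Prime Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Burnside and Kazarin, a conjugacy class of prime power size in a finite group generates a solvable subgroup. We determine what happens when a second prime is allowed. In the almost simple groups, the classes whose size has two prime divisors consist of transpositions or reflections, apart from a short explicit list. This leads to a description, modulo its solvable radical, of the subgroup generated by such a class in any finite group. We also bound, in terms of $m$ alone, the nonabelian composition factors of the subgroup generated by a class of size $mr^a$ with $r$ prime.
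\end{abstract}
\maketitle

\section{Introduction}

Burnside \cite{burnside} proved in 1904 that no nontrivial conjugacy class of a nonabelian finite simple group has prime power size. Kazarin \cite{kazarin} later showed that a class of prime power size in any finite group generates a solvable subgroup. Both statements fail once a second prime is admitted, since the nontrivial classes of $\Alt_5$ have sizes $12$, $15$ and $20$. The problem is then to find what takes their place.

Li and Li \cite{lili} listed the subgroups of simple groups whose index has two prime divisors. Working from their tables, Beltr\'an and Shao have recently treated classes of size $2r^a$ \cite{bs2} and $3r^a$ \cite{bs3}, with $r$ prime. To our knowledge these are the only cases settled so far. Here we solve the problem for all sizes $r^as^b$, and prove a finiteness theorem for the sizes $mr^a$ with $m$ arbitrary.

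Let $S$ be a nonabelian finite simple group. For $x\in\Aut(S)$ put $i(x)=|S:C_S(x)|$, which is the class size of $x$ in $\langle S,x\rangle$. Write $PSL_n^\eps(q)$ for $PSL_n(q)$ if $\eps=1$, and for $PSU_n(q)$ if $\eps=-1$. We call $x$ a \emph{reflection} if the pair $(S,x)$ is isomorphic to a pair in Table 1. Unitary matrices are written in an orthonormal basis, and in characteristic two an orthogonal reflection means an orthogonal transvection.

\begin{table}[ht]
\caption{}
\begin{tabular}{lll}
\toprule
$S$ & $x$ is induced by & $i(x)$\\
\midrule
$\Alt_n$ & a transposition & $n(n-1)/2$\\
$PSL_n^\eps(q)$, $n\ge2$ & $\mathrm{diag}(\lambda,1,\dots,1)\in GL_n^\eps(q)$, & $q^{n-1}(q^n-\eps^n)/(q-\eps)$\\
 & $\lambda\ne1$, and $\lambda\ne-1$ if $n=2$ & \\
$\Omega_{2l+1}(q)$, $l\ge1$, $q$ odd & an orthogonal reflection & $q^l(q^l\pm1)/2$\\
$P\Omega^\eps_{2l}(q)$, $l\ge2$ & an orthogonal reflection & $q^{l-1}(q^l-\eps)/(2,q-1)$\\
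\bottomrule
\end{tabular}
\end{table}

\begin{theorem}\label{simple}
Let $S$ be a nonabelian finite simple group and $1\ne x\in\Aut(S)$. Then $i(x)$ has at most two prime divisors if and only if either
\begin{enumerate}[(i)]
\item $x$ is a reflection whose entry in Table 1 has two prime divisors; or
\item $S$ and $x$ occur in Table 2.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{}
\begin{tabular}{llr@{\qquad\quad}llr}
\toprule
$S$ & $x$ & $i(x)$ & $S$ & $x$ & $i(x)$\\
\midrule
$PSL_2(7)$ & order 7 & 24 & $PSL_3(3)$ & transvection & 104\\
$PSL_2(8)$ & order 2 & 63 & $PSL_3(3)$ & order 13 & 432\\
$PSL_2(9)$ & order 3 & 40 & $PSU_3(3)$ & transvection & 56\\
$PSL_2(17)$ & order 17 & 144 & $PSU_3(3)$ & order 7 & 864\\
$\Alt_8$ & 3-cycle & 112 & $PSU_4(2)$ & order 5 & 5184\\
$Sp_6(2)$ & transvection & 63 & $PSU_4(2)$ & order 10 & 5184\\
\bottomrule
\end{tabular}
\end{table}

Theorem \ref{simple} yields a two-prime form of Kazarin's theorem. Let $R(G)$ denote the solvable radical of $G$.

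\begin{theorem}\label{general}
Let $G$ be a finite group and $x\in G$, with $|x^G|=r^as^b$ for distinct primes $r,s$. Put $N=\langle x^G\rangle$, and let $S_1,\dots,S_k$ be the simple factors of the socle of $G/R(G)$. Then
\begin{enumerate}[(i)]
\item $x$ normalizes every $S_j$, and centralizes all but at most $\min(a,b)$ of them;
\item on each remaining $S_j$, it induces one of the automorphisms in Theorem \ref{simple};
\item $N/R(N)$ has a normal subgroup $E$ which is a direct product of simple groups occurring in Theorem \ref{simple}, and the quotient by $E$ is an elementary abelian $2$-group. If $x$ has odd order, then $N/R(N)=E$.
\end{enumerate}
\end{theorem}

Only finitely many simple groups arise for the sizes $2r^a$ and $3r^a$. Our last result shows that this is so for every fixed cofactor, however many prime divisors it has.

\begin{theorem}\label{cofactor}
There is an absolute constant $\gamma$ with the following property. Let $G$ be a finite group and $x\in G$, with $|x^G|=mr^a$ for a prime $r$. If $S$ is a nonabelian composition factor of $\langle x^G\rangle$, then either $S\cong\Alt_n$ with $n\le 2m+1$, or $|S|\le m^{\gamma\log m}$.
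\end{theorem}

The first bound is attained for infinitely many $m$, and the second is best possible up to the value of $\gamma$.

The proofs are arranged as follows. Section 2 deals with the alternating and sporadic groups, together with a few small groups of Lie type. Section 3 treats semisimple and unipotent classes, using primitive prime divisors and the Borel--Tits theorem, and Section 4 treats the other automorphisms of prime order. In Section 5 we pass to elements of arbitrary order and then to arbitrary finite groups. We rely on the Classification of Finite Simple Groups, but not on the tables in \cite{lili}.

Throughout, an automorphism $x\ne1$ of $S$ is called \emph{biprimary} if $i(x)$ has at most two prime divisors. Since $i(x^j)$ divides $i(x)$, nontrivial powers of a biprimary element are biprimary. Kazarin's theorem, applied to a semidirect product, shows that an automorphism of a finite group $M$ whose centralizer has prime power index acts trivially on $M/R(M)$. In particular, $i(x)$ is never a prime power when $x\neq1$. We write $n_r$ and $n_{r'}$ for the $r$-part and the $r'$-part of an integer $n$.

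\section{Alternating and Sporadic Groups}

The groups $\Alt_5\cong PSL_2(5)$ and $\Alt_6\cong PSL_2(9)$ are left to the next section.

\begin{lemma}\label{alt}
Let $S=\Alt_n$ with $n\ge7$, and let $1\ne x\in\Sym_n$.
\begin{enumerate}[(i)]
\item If $x$ is biprimary, then $x$ is a transposition, or $n=8$ and $x$ is a $3$-cycle.
\item For every prime $r$ we have $i(x)_{r'}\ge(n-1)/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
First assume $x$ has prime order $t$ and moves $j$ points. Then $i(x)=\binom njD$, where $D$ is the product of the positive integers less than $j$ and prime to $t$. The only exception is that $D$ must be halved when $j=t\ge n-1$.

If $j\ge7$, then three of the primes $2,3,5,7$ divide $D$. If $j=5$ or $6$, then $D$ is $24$, $15$ or $40$, and $\binom nj$ has a prime divisor greater than $5$. This is Sylvester's theorem for $n\ge2j$, and otherwise $7$ is such a divisor. If $j=4$, then $i(x)=n(n-1)(n-2)(n-3)/8$. This is $105$ for $n=7$. For $n\ge8$ it is divisible by $h(h+1)(2h+1)/2$ for some $h\ge3$, and so has three prime divisors. If $j=3$, then $i(x)=n(n-1)(n-2)/3$. For $n$ odd the numbers $n,n-1,n-2$ are pairwise coprime, and for $n=2h$ so are $h,h-1,2h-1$. They all exceed $3$ unless $n=8$. This proves (i) for elements of prime order. The only candidate of composite order is then $(1\,2)(3\,4\,5)\in\Sym_8$, which has $i(x)=1120=2^5\cdot5\cdot7$.

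For (ii) we may again assume $x$ has prime order. A prime power dividing $\binom nj$ is at most $n$, which gives the result when $j\le n-2$. If $j\ge n-1$, then $D$ is divisible by two coprime numbers among $j-1,j-2,j-3$. Hence $i(x)_{r'}\ge n-4\ge(n-1)/2$.
\end{proof}

The next lemma is read off from the centralizer orders in the ATLAS \cite{atlas}.

\begin{lemma}\label{small}
The sporadic groups and ${}^2F_4(2)'$ have no biprimary automorphisms. For the following groups, the pairs $(|x|,i(x))$ with $x$ biprimary are as listed.
\begin{enumerate}[(i)]
\item $PSL_3(3)$: $(2,117)$, $(3,104)$, $(13,432)$;
\item $PSU_3(3)$: $(2,63)$, $(4,63)$, $(3,56)$, $(7,864)$;
\item $PSU_4(2)\cong\Omega_5(3)$: $(2,36)$, $(2,45)$, $(3,40)$, $(5,5184)$, $(10,5184)$;
\item $Sp_6(2)$: $(2,63)$.
\end{enumerate}
Each of these elements is a reflection or occurs in Table 2.
\end{lemma}

\section{Groups of Lie Type}

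Let $X$ be a simple algebraic group of adjoint type, of rank $l$ and characteristic $p$. Let $F$ be a Steinberg endomorphism such that $S=O^{p'}(X^F)$ is simple, and let $q$ be the usual field parameter of $S$. Put $\hat S=X^F$ and $d=|\hat S:S|$. Recall that $d=(n,q-\eps)$ for $PSL_n^\eps(q)$, that $d=(3,q-\eps)$ for $E_6^\eps(q)$, and that $d$ divides $4$ otherwise. In all cases $d\le l+1$, and $d$ is prime to $p$. For $PSL_n^\eps(q)$ and $E_6^\eps(q)$ we set $z=\eps q$. Standard facts about these groups can be found in \cite{gls,mt}.

Let $\Phi_e$ be the $e$th cyclotomic polynomial, and let $v$ be an integer with $|v|\ge2$. By Zsigmondy's theorem \cite{zsigmondy}, for each $e\ge3$ there is a prime $t_e(v)$ modulo which $v$ has order $e$, unless $(v,e)=(2,6)$ or $(-2,3)$. Such a prime is called \emph{primitive}, and is at least $5$. In the two excluded cases we put $t_e(v)=3$. Thus $t_e(v)$ is always an odd prime dividing $\Phi_e(v)$, and for fixed $v$ these primes are pairwise distinct. We abbreviate $t_e(z)$ to $t_e$ when $z$ has been defined, and otherwise write $t_e$ for $t_e(q)$. We will often use the fact that $v^2-1$ is not a prime power when $|v|\ge4$.

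It is convenient to dispose of $PSL_2(q)$ first. Since $PSL_2(4)\cong PSL_2(5)$, we may take $q\ge5$.

\begin{lemma}\label{psl2}
Let $S=PSL_2(q)$ with $q\ge5$. Every biprimary $x\in\Aut(S)$ is a reflection or occurs in Table 2.
\end{lemma}
\begin{proof}
A nontrivial semisimple element of $PGL_2(q)$ is a reflection of $\Omega_3(q)$ if it is an involution, and of $PSL_2^\eps(q)$ for a suitable $\eps$ otherwise. If $x$ is unipotent, then $i(x)=(q^2-1)/(2,q-1)$. So $|S|$ has three prime divisors, and $q\in\{5,7,8,9,17\}$ by \cite{herzog}. For $q=5$ the element $x$ is a reflection of $PSU_2(4)$, and the other cases are in Table 2.

Now suppose $x$ has order $k>1$ modulo $PGL_2(q)$, and write $q=u^k$. Replacing $x$ by another generator of $\langle x\rangle$, we may assume its field part is $\lambda\mapsto\lambda^u$. By the Lang--Steinberg theorem, $C_{PGL_2(q)}(x)$ is then the centralizer of $x^k$ in a copy of $PGL_2(u)$ containing $x^k$. Hence $i(x)$ is divisible by $p$ and by the odd part of $(q^2-1)/(u^2-1)$. If $k\ge3$, this gives the three primes $p$, $t_k(u)$ and $t_{2k}(u)$. So $k=2$, the prime divisors of $i(x)$ are $p$ and $t_4(u)$, and $u^2-1$ divides $|C_S(x)|$.

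A nontrivial element of $PGL_2(u)$ has centralizer of order at most $2(u+1)$. So if $x^2\ne1$, then $q=9$ and $x$ has order four. But such elements have $i(x)=90$ or $180$. Thus $x$ is an involutory field automorphism, which is a reflection of $P\Omega_4^-(u)\cong S$.
\end{proof}

Call $S$ \emph{generic} if it is not isomorphic to $PSL_2(q)$, an alternating group, or a group in Lemma \ref{small}. In particular, $|z|\ge4$ if $PSL_3^\eps(q)$ is generic, $|z|\ge3$ if $PSL_4^\eps(q)$ is generic, and $q\ge4$ if $PSp_4(q)$ is generic. The groups $Sp_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ and ${}^2F_4(2)'$ have already been covered.

\subsection{Semisimple Classes}
Let $1\ne x\in\hat S$ be semisimple, and put $C=C_X(x)^\circ$. This is a proper reductive subgroup of maximal rank. Since $\hat S=SC^F$, we have $i(x)=|\hat S:C_{\hat S}(x)|$. Hence $p$ divides $i(x)$, and
\[
i(x)_{p'}=f/c,\qquad\text{where } f=|\hat S:C^F|_{p'}\ \text{ and }\ c=|C_{\hat S}(x):C^F|.
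\]
Here $c$ divides $d$, and $f$ is the value at $q$ of the quotient of the two order polynomials, with the power of $q$ removed. So $x$ is biprimary only if $f/c$ is a prime power. The number $f/c$ is also a character degree of the dual group, which links this subsection to the work of Malle and Zalesskii \cite{mz} on prime power degrees. We argue directly with centralizers.

\begin{lemma}\label{ssA}
Let $S=PSL_n^\eps(q)$ be generic. Every biprimary semisimple element $x\in\hat S$ is a reflection.
\end{lemma}
\begin{proof}
Lift $x$ to $\hat x\in GL_n^\eps(q)$. The decomposition of the natural module under $\hat x$ gives integers $n_h,e_h$ with $\sum n_he_h=n$ and
\[
f=\pm\prod_{j=1}^n(z^j-1)\Big/\prod_h\prod_{j=1}^{n_h}(z^{e_hj}-1).
\]
The number $c$ divides $(n,z-1)$. It counts the scalars $\lambda$ for which $\lambda\hat x$ is conjugate to $\hat x$, so it is at most the number of distinct eigenvalues of $\hat x$. Assume $x$ is not a reflection.

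If $n=3$, then $\pm f$ is $(z+1)\Phi_3(z)$, $(z-1)\Phi_3(z)$ or $(z-1)(z^2-1)$. Note that $c$ divides both $z-1$ and $\Phi_3(z)$. So $f/c$ is divisible either by $t_3(z\pm1)$ or by $z^2-1$, where the first expression is the product of $t_3$ and $z\pm1$. In neither case is it a prime power.

Let $n\ge4$. If some of the numbers $n_he_h$ have sum $k$ with $2\le k\le n-2$, then $f$ is divisible by the Gaussian binomial $\gauss nkz$, and hence by $t_nt_{n-1}$. Otherwise $n_1e_1=n'$, say, with $n'\in\{n-1,n\}$ and $e_1\ge2$. Then $f$ is divisible by the product of the $z^j-1$ with $j<n'$ and $e_1\nmid j$, and also by $\Phi_n(z)$ if $n'=n-1$. For $n=4$ it follows that $f$ is divisible by $(z-1)^2$ and by $t_3$ or $t_4$, so $f/c$ is not a prime power. For $n\ge5$ we find that $f$ is divisible by
\[
t_nt_{n-2}\ \ (n'=n-1),\qquad t_{n-1}t_{n-2}\ \ (n'=n,\ e_1\ge3),\qquad t_{n-1}t_{n-3}\ \ (n'=n,\ e_1=2).
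\]
Primitive primes do not divide $c$, and $c=1$ when $z=2$. The prime $t_3(-2)=3$ has been used only for $n=5$, and for $n=6$ with $\hat x$ having two eigenvalues. In both cases $c=1$. So $f/c$ always has two prime divisors.
\end{proof}

\begin{lemma}\label{ssBCD}
Let $S$ be a generic group of type $B_l$, $C_l$ or $D_l$, with $l\ge4$ in type $D_l$. If $x\in\hat S$ is semisimple and biprimary, then $S\cong\Omega_{2l+1}(q)$ with $q$ odd, and $x$ is a reflection.
\end{lemma}
\begin{proof}
Here $c$ is a power of $2$, and $c=1$ for $q$ even. First let $S=PSp_4(q)$, so that $c\le2$. If $C$ is semisimple, then $q$ is odd and $x$ is a reflection of $\Omega_5(q)$. Otherwise $|C^F|_{p'}$ equals $q^2+1$ or divides $(q\pm1)(q^2-1)$. So $f=(q^2-1)^2$, or $f$ is divisible by $(q^2+1)(q\mp1)$. As $q\ge4$, the number $f/c$ is not a prime power.

Now let $l\ge3$, and assume $x$ is not a reflection. It is enough to find two polynomials $\Phi_e$ with $e\ge3$ which divide $f$. Lift $x$ to a similarity of the natural module, and group its eigenspaces under the Frobenius map and the form. Up to isogeny, one of the following holds.
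\begin{enumerate}[(a)]
\item $C^F$ stabilizes a nondegenerate subspace of dimension $2k$, with $1\le k\le l-1$.
\item $C^F=GL_k^{\pm}(q^e)$, with $ke=l$.
\item $l$ is even, and $C^F=Sp_l(q^2)$ or $SO_l^\pm(q^2)$.
\end{enumerate}
In case (c), and in case (b) with $e\nmid3$, the order formulas show that $q^6-1$ divides $f$. In case (b) with $e\mid3$, they show that $f$ is divisible by $q^2+1$ and by one of $q^3\pm1$.

Consider case (a). In types $B_l$ and $C_l$, the polynomial $f$ is divisible by $\gauss lk{q^2}$. This has the factor $\Phi_{2l}$, together with $\Phi_l$ if $k\in\{1,l-1\}$, and $\Phi_{2l-2}$ otherwise. For $S=P\Omega_{2l}^\eps(q)$ we may assume $k\le l/2$, and we let $\eta$ be the type of the subspace. If $k\ge3$, then $\Phi_{2l-2}\Phi_{2l-4}$ divides $f$. If $k=1$ or $2$, then $f$ is divisible respectively by
\[
\frac{(q^l-\eps)(q^{l-1}+\eps\eta)}{q-\eta}\qquad\text{or}\qquad\frac{(q^l-\eps)(q^{2l-2}-1)(q^{l-2}+\eps\eta)}{(q^2-1)(q^2-\eta)}.
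\]
The first has a factor $\Phi_l$ or $\Phi_{2l}$, and a factor $\Phi_{l-1}$ or $\Phi_{2l-2}$. So does the second when $l\ge5$, while for $l=4$ it is divisible by $\Phi_3\Phi_6$.
\end{proof}

For the exceptional groups we use the Sylow theory of tori due to Brou\'e and Malle \cite{bm}. Each group below has $d=1$. The three numbers beside it are pairwise coprime and greater than one. Each is the value of a cyclotomic factor of the order polynomial whose Sylow tori are maximal tori of $X$.
\[
\begin{array}{ll}
{}^2B_2(q): & q-1,\quad q\pm\sqrt{2q}+1\\
{}^2G_2(q): & q+1,\quad q\pm\sqrt{3q}+1\\
{}^2F_4(q): & q^2-q+1,\quad q^2+q+1\pm\sqrt{2q}\,(q+1)\\
G_2(q): & \Phi_3(q),\quad \Phi_6(q),\quad\text{one of $q\pm1$ which is prime to $3$}\\
{}^3D_4(q),\ F_4(q),\ E_8(q): & \Phi_3(q),\quad\Phi_6(q),\quad\Phi_{12}(q)
\end{array}
\tag{$*$}
\]

\begin{lemma}\label{ssE}
If $S$ is a generic exceptional group, then no semisimple element of $\hat S$ is biprimary.
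\end{lemma}
\begin{proof}
We may assume $x$ has prime order. Suppose $S$ appears in $(*)$. If one of the three listed factors does not divide $f$, then $C$ contains a corresponding Sylow torus of $X$. This is a maximal torus of $C$, so it contains $x$, and $|x|$ divides the listed number. This can happen for at most one of the three, so $f$ has two prime divisors.

For $E_6^\eps(q)$ consider $\Phi_e(z)$ with $e=5,8,9,12$, and for $E_7(q)$ consider $\Phi_e(q)$ with $e=7,9,14,18$. These polynomials have degree greater than $l/2$. Now $C$ is an almost direct product of a torus and of semisimple groups whose components are permuted transitively by $F$, and the ranks of these factors sum to $l$. So those of the four polynomials which divide the order polynomial of $C$ all come from a single factor. A torus accounts for at most one of them. A semisimple factor of large enough rank has type
\begin{align*}
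&A_4,\ A_5,\ D_4,\ D_5,\ A_2^2,\ A_2^3\ \text{ or }\ A_1^4&&\text{in }E_6,\\
&A_6,\ A_7,\ D_6,\ E_6,\ A_3^2,\ A_2^3,\ A_1^6\ \text{ or }\ A_1^7&&\text{in }E_7.
\end{align*}
By the order formulas, no twisted or untwisted form of these accounts for more than two. Hence two of the corresponding primes $t_e$ divide $f$, and neither divides $c\le3$.
\end{proof}

\subsection{Unipotent Classes}
Let $x\in S$ have order $p$. By the Borel--Tits theorem \cite[Theorem 26.5]{mt}, $C_S(x)$ lies in a proper parabolic subgroup. For linear groups we need slightly more.

\begin{lemma}\label{flag}
If $S=PSL_n(q)$ with $n\ge3$, and $x\in S$ has order $p$, then $i(x)$ is divisible by $\gauss nkq$ for some $2\le k\le n-2$, or by $\gauss n1q\gauss{n-1}1q$.
\end{lemma}
\begin{proof}
Let $\hat x$ be the unipotent lift of $x$. Then $C_S(x)$ stabilizes the kernel and the image of $\hat x-1$. These have complementary dimensions and nonzero intersection. So either the kernel has dimension between $2$ and $n-2$, or the two form an incident point and hyperplane.
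\end{proof}

Guralnick's classification of subgroups of prime power index \cite{guralnick} implies that in a generic group, the only proper parabolic subgroups of prime power index are point and hyperplane stabilizers in $PSL_n(q)$. Together with Lemma \ref{flag}, this shows that $i(x)_{p'}$ has at least two prime divisors when $S$ is generic.

\begin{lemma}\label{unip}
If $S$ is generic, then no element $x\in S$ of order $p$ is biprimary.
\end{lemma}
\begin{proof}
First let $S$ be exceptional. For ${}^2B_2(q)$ we have $i(x)=(q^2+1)(q-1)$, the product of the three numbers in $(*)$. For $G_2(q)$, a maximal parabolic subgroup has index $(q+1)\Phi_3(q)\Phi_6(q)$, which has three prime divisors as $q\ge3$. For the other groups in $(*)$ the three Sylow tori contain no nontrivial split torus, so they lie in no proper $F$-stable parabolic subgroup. Hence the three listed numbers divide $i(x)$. Finally, comparison with the orders of Levi subgroups shows that the index of a proper parabolic subgroup is divisible by $t_3t_9t_{12}$ in $E_6^\eps(q)$, and by $t_6t_{14}t_{18}$ in $E_7(q)$.

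Now let $S$ be classical with natural module $V$, and suppose $x$ is biprimary. By the remark above $p\nmid i(x)$, so $x$ is central in a Sylow $p$-subgroup. Thus either $x$ is a transvection, or $S$ is symplectic or orthogonal and $[V,x]$ is a totally singular $2$-space.

For a transvection in $PSL_n^\eps(q)$ we have $\pm i(x)=(z^n-1)(z^{n-1}-1)/(z-1)$. If $n=3$, this is divisible by $t_3$ and by $z^2-1$. If $n\ge4$ and $z\ne2$, it is divisible by $t_n$, $t_{n-1}$ and $z-1$, which are pairwise coprime. If $z=2$, the factors $2^n-1$ and $2^{n-1}-1$ are coprime, and the one with even exponent is not a prime power. Each case gives three primes.

For a transvection in $PSp_{2l}(q)$ we have $i(x)=(q^{2l}-1)/(2,q-1)$. If $l=2$, this is divisible by $t_4$ and by the primes dividing $q^2-1$. The same holds for the other two classes of involutions in $Sp_4(q)$ with $q$ even, which have sizes $q^4-1$ and $(q^2-1)(q^4-1)$. If $l\ge3$, we obtain $t_l$, $t_{2l}$ and a prime dividing $q^2-1$. These are distinct unless $q=2$ and $l\in\{3,6\}$. But $Sp_6(2)$ is not generic, and $2^{12}-1$ has four prime divisors.

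In the remaining cases $i(x)$ is divisible by the number of totally singular $2$-spaces. In types $B_l$ and $C_l$ with $l\ge3$, and for $P\Omega^\eps_{2l}(q)$ with $l\ge4$, this number is respectively
\[
\frac{(q^{2l}-1)(q^{2l-2}-1)}{(q-1)(q^2-1)}\qquad\text{and}\qquad\frac{(q^l-\eps)(q^{2l-2}-1)(q^{l-2}+\eps)}{(q-1)(q^2-1)}.
\]
The first is divisible by $t_lt_{2l-2}t_{2l}$. The second is divisible by $t_{l-1}t_{2l-2}$, and by $t_l$ or $t_{2l}$.
\end{proof}

\section{Outer Automorphisms of Prime Order}

Let $x\in\Aut(S)\setminus\hat S$ have prime order $k$. Then $x$ is a field, graph-field or graph automorphism. The centralizers quoted below are taken from \cite[\S\S4.5, 4.7, 4.9]{gls} and \cite[Chapter 3]{bg}. The centralizer in $\Aut(S)$ of a Sylow $p$-subgroup $U$ of $S$ is $Z(U)$ (see \cite[\S3.1]{gls}), so $p$ divides $i(x)$. In this section we put $f=|\hat S:C_{\hat S}(x)|_{p'}$. As before, $i(x)_{p'}=f/c$ for some divisor $c$ of $d$, and $x$ is biprimary only if $f/c$ is a prime power.

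\begin{lemma}\label{field}
If $S$ is generic, then no field or graph-field automorphism of prime order is biprimary.
\end{lemma}
\begin{proof}
Let $x$ be a field automorphism. Then $q=u^k$, and $C_{\hat S}(x)$ is the adjoint group of the same type over $\mathbb F_u$. We first find a prime dividing both $f/c$ and $q^2-1$. For the Suzuki and Ree groups, $c=1$ and $(q-1)/(u-1)$ divides $f$. For the other groups, $(q^2-1)/(u^2-1)$ divides $f$. If $k$ is odd, then $(q-1)/(u-1)$ and $(q+1)/(u+1)$ are odd numbers greater than one, and one of them is prime to $d$. If $k=2$, then $S$ is untwisted or is ${}^3D_4(q)$, and $t_4(u)$ does not divide $d$.

Next let $h\ge3$ be the largest integer such that $\Phi_h(q)$ occurs in the order formula for $S$. Unless $S=PSL_3(4)$, the prime $t_{kh}(u)$ is primitive. It then divides $|S|$, but neither $|C_{\hat S}(x)|$ nor $q^2-1$, and so is a second prime divisor of $f/c$. For $PSL_3(4)$ we have $i(x)=120$.

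Now let $x$ be a graph-field automorphism, so that $C_{\hat S}(x)$ is the corresponding twisted group. If $k=2$ and $q=u^2$, then $f$ is divisible by $(u^2+1)(u^3-1)$ in type $A_l$, and by $(u^2+1)(u^6+1)$ in types $D_l$ and $E_6$. This gives two of the primes $t_3(u)$, $t_4(u)$, $t_{12}(u)$, none of which divides $d$. If $k=3$, then $S=P\Omega_8^+(u^3)$, the centralizer is ${}^3D_4(u)$, and $t_9(u)t_{18}(u)$ divides $f/c$. Finally, if $S$ is $Sp_4(q)$, $G_2(q)$ or $F_4(q)$, then $c=1$ and $f$ is respectively
\[
(q+1)(q^2-1),\qquad(q+1)(q^3-1),\qquad(q+1)(q^3-1)(q^4+1)(q^6-1),
\]
with $q\ge8$ in the first case. None of these is a prime power.
\end{proof}

\begin{lemma}\label{graph}
Let $S$ be generic, and let $x$ be a biprimary graph automorphism of prime order. Then $S\cong P\Omega_{2l}^\eps(q)$ with $l\ge3$, and $x$ is a reflection.
\end{lemma}
\begin{proof}
Let $S=PSL_n^\eps(q)$. For $n$ odd, $C_{\hat S}(x)$ has the order of $Sp_{n-1}(q)$. For $n$ even, it has the order of $Sp_n(q)$, of $O_n^\pm(q)$ with $q$ odd, or of a transvection centralizer in $Sp_n(q)$ with $q$ even. In each case $f$ is divisible by the product of the $z^j-1$ with $j$ odd and $3\le j\le n$. So $f/c$ is divisible by $t_3$ and $z-1$ if $n=3$, and by $t_3t_5$ if $n\ge5$. If $n=4$, the symplectic case is a reflection of $P\Omega_6^\eps(q)$. In the other two cases $f/c$ is divisible by $t_3$, and by $(q^2\pm1)/2$ or $q^4-1$ respectively.

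Next let $S=P\Omega_{2l}^\eps(q)$ with $l\ge4$ and $k=2$. Up to conjugacy in $\Aut(S)$, the element $x$ is induced by a similarity of the natural module $V$. Assume it is not a reflection. If $q$ is odd, then up to a factor of at most $4$, its centralizer has the order of $SO_{2j+1}(q)\times SO_{2l-2j-1}(q)$ with $1\le j\le l-2$, or of $SO_l(q^2)$ with $l$ odd. So $f/c$ is divisible by $t_l$ or $t_{2l}$, coming from the factor $q^l-\eps$. It is also divisible by $t_{2l-2}$ in the first case, and by $t_3$ in the second. If $q$ is even, then $[V,x]$ is totally isotropic of odd dimension at least $3$, and its singular vectors form a nonzero subspace. So $C_S(x)$ lies in a proper parabolic subgroup, whose index is not a prime power by \cite{guralnick}.

If $S=E_6^\eps(q)$, then $C_{\hat S}(x)$ lies in $F_4(q)$ or has type $C_4(q)$, so $t_5t_9$ divides $f/c$. If $k=3$, then $S$ is $P\Omega_8^+(q)$ or ${}^3D_4(q)$, and $C_{\hat S}(x)$ lies in $G_2(q)$ or is $PGL_3^\pm(q)$. So $f/c$ is divisible by $q^4-1$ or by $q^8+q^4+1$, neither of which is a prime power.
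\end{proof}

\section{Proofs of the Main Theorems}

\subsection{Almost Simple Groups}
The class sizes in Table 1 are the usual counts of transpositions and reflections, and each size in Table 2 has two prime divisors. So we need only show that a biprimary element is a reflection or occurs in Table 2.

\begin{proof}[Proof of Theorem \ref{simple}]
By Lemmas \ref{alt}--\ref{psl2} and the Classification, we may assume $S$ is a generic group of Lie type. Let $x$ be biprimary, and let $y$ be a power of $x$ of prime order. By Sections 3 and 4, $y$ is a reflection of $PSL_n^\eps(q)$ with $n\ge3$, or of an orthogonal group of dimension at least $5$. The prime divisors of both $i(x)$ and $i(y)$ are $p$ and one other prime $r$.

We claim that $r$ does not divide $|C_S(y)|$. In the linear and unitary cases $z\ne2$, and $\pm(z^n-1)/(z-1)$ is a power of $r$. So $r=t_n$ is primitive and does not divide $|GL_{n-1}^\eps(q)|$. Moreover $d=1$, since $d$ divides both $z-1$ and $(z^n-1)/(z-1)$. In the orthogonal cases, $(q^l-\eta)/(2,q-1)$ is a power of $r$ for some $\eta=\pm1$. If $\eta=1$, then $l$ is odd, as otherwise $q^{l/2}\le3$ and $S$ is not generic. So $r$ is primitive, and equals $t_{2l}(q)$, or $t_l(q)$ with $l$ odd. It therefore divides neither $q^l+\eta$ nor any $q^{2j}-1$ with $j<l$, and the claim follows. Note also that $d\le2$ and $S\ne P\Omega_8^+(q)$.

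By the claim, $|C_S(y):C_S(x)|$ is a power of $p$. Let $M=O^{p'}(C_S(y))$, which is $SL_{n-1}^\eps(q)$, $\Omega_{2l}^\pm(q)$, $\Omega_{2l-1}(q)$ or $Sp_{2l-2}(q)$. As $S$ is generic, $M$ is perfect and $R(M)=Z(M)$. Now $x$ normalizes $M$, and $|M:C_M(x)|$ is a power of $p$. By Kazarin's theorem $x$ centralizes $M/Z(M)$, and hence $M$. It follows that $C_S(x)=C_S(y)$.

In the orthogonal cases, $x$ is induced by a semilinear similarity $g$ which commutes with $M$. Let $y$ be the reflection in the vector $v$. Then $M$ is absolutely irreducible on $W=v^\perp/(v^\perp\cap\langle v\rangle)$, and its traces on $W$ generate $\mathbb F_q$. So $g$ is linear and acts as a scalar on $W$, which forces $x=y$.

In the other cases $S=SL_n^\eps(q)$, and $x$ centralizes $C_S(y)\cong GL_{n-1}^\eps(q)$. This group contains a natural $SL_2(q)$, so the field part of $x$ is trivial on $\mathbb F_q$. It also contains an element whose multiset of eigenvalues is not closed under inversion. For $|z-1|\ge3$ we may take a generator of its center, and for $z=3$, where $n\ge5$, an element of order $13$. So $x$ does not involve the inverse transpose map either. Thus $x\in Z(C_S(y))$, and $x$ is a reflection.
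\end{proof}

The restrictions on $d$ found in this proof, together with inspection of the groups which are not generic, give the following.

\begin{lemma}\label{out}
If $S$ has a biprimary automorphism $x$, then $\Out(S)$ is abelian and $x^2\in S$.
\end{lemma}

\subsection{General Finite Groups}
Let $x\in G$, and let $L$ be a normal subgroup of a quotient of $G$. Then $|L:C_L(x)|$ divides $|x^G|$. Suppose $L$ is a direct product of nonabelian simple groups. Then this index is a product over the orbits of $\langle x\rangle$ on the simple factors, and an orbit of $j$ copies of $S$ contributes
\[
|S|^{j-1}\,|S:C_S(x^j)|. \tag{$**$}
\]

\begin{proof}[Proof of Theorem \ref{general}]
Since $R(N)=N\cap R(G)$, we may assume $R(G)=1$. Each $|S_j|$ has at least three prime divisors, so by $(**)$ the element $x$ normalizes every $S_j$. Let $x_j$ be the automorphism it induces on $S_j$. Then $\prod_j i(x_j)$ divides $r^as^b$. Each nontrivial $x_j$ is therefore biprimary, and $rs$ divides $i(x_j)$ by Kazarin's theorem. This proves (i) and (ii).

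The same statements hold for every conjugate of $x$, so $N$ normalizes each $S_j$. Let $E$ be the product of those $S_j$ not centralized by $N$. Each of them has a biprimary automorphism, and $S_j=[S_j,N]\le N$. The socle of $G$ has trivial centralizer, so $N$ embeds in the product of the groups $\Aut(S_j)$ with $S_j\le E$. By Lemma \ref{out}, $N/E$ is abelian and $x^2\in E$. Since $N/E$ is generated by conjugates of $xE$, part (iii) follows.
\end{proof}

\subsection{Classes of Size $mr^a$}
Theorem \ref{cofactor} rests on the following counterpart of Lemma \ref{alt}(ii).

\begin{lemma}\label{growth}
There is a constant $\delta>0$ such that $i(x)_{r'}\ge q^{\delta l}$ for every simple group $S$ of Lie type, every $1\ne x\in\Aut(S)$, and every prime $r$.
\end{lemma}
\begin{proof}
We may assume $x$ has prime order. Since $i(x)_{r'}\ge2$, we may also discard finitely many groups, and so assume $q^l$ is large. Note that $i(x)_{r'}$ is at least the smaller of $i(x)_p$ and $i(x)_{p'}$.

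Suppose $x\in\hat S$ is semisimple. The roots which are nontrivial on $x$ span a nonzero subspace invariant under the Weyl group. So at least $l$ positive roots are nontrivial on $x$, and $i(x)_p\ge q^{l/2}$. By Lusztig's Jordan decomposition \cite[13.23, 13.24]{dm}, $i(x)_{p'}$ is the degree of a nontrivial irreducible character of the simply connected group dual to $\hat S$. By Landazuri and Seitz \cite{ls}, such degrees are at least $q^{\delta l}$ for an absolute constant $\delta>0$.

Suppose $x\notin\hat S$, and set aside the graph involutions of type $D_l$ in characteristic two which are not reflections. The centralizer orders in Table 1, Lemma \ref{psl2} and Section 4 show that $i(x)_p$ and $f$ are both at least $q^{l/8}$. Since $c\le l+1$, the result holds here too.

In all other cases $C_S(x)$ lies in a proper parabolic subgroup. For $PSL_2(q)$ we have $i(x)=(q-1)(q+1)/(2,q-1)$, and the result is clear. For $PSL_n(q)$ with $n\ge3$ we use Lemma \ref{flag}. The two factors of $\gauss n1q\gauss{n-1}1q$ are coprime. A Gaussian binomial is a product of distinct numbers $\Phi_e(q)$ with $e\le n$, and the indices $e$ with $r\mid\Phi_e(q)$ form a chain under divisibility. So its $r$-part is less than $q^n$. In both cases we obtain $i(x)_{r'}\ge q^{n-4}$.

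For the other classical groups, $2i(x)$ is divisible by the number of totally singular $k$-spaces for some $k\ge1$. This number is
\[
\gauss wk{q^b}\ \prod_{j=0}^{k-1}(q^{h-bj}+1),
\]
where $w$ is the Witt index, $b=2$ for unitary groups and $b=1$ otherwise, and $h$ is an integer with $|h-bw|\le1$. Consider the factor $q^h+1$, together with $q^{h-b}+1$ if $k\ge2$, or with $\gauss w1{q^b}$ if $k=1$. Both are at least $q^{l-3}$, and their greatest common divisor is at most $q^2$. Hence $i(x)_{r'}\ge q^{l-6}$.

These bounds suffice for $l\ge9$. If $l\le8$, then $q$ is large. The formulas just used, and the proof of Lemma \ref{unip} for the exceptional groups, show that $2i(x)$ is divisible by the values of two distinct cyclotomic factors of the order polynomial. Each is at least $q/2$, and their greatest common divisor is absolutely bounded. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cofactor}]
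Choose a chief factor $L$ of $G$ which lies within $\langle x^G\rangle$ and is a power of $S$. Then $x$ does not centralize $L$, since otherwise $\langle x^G\rangle$ would. By $(**)$, either $|S|$ divides $|x^G|$, or $x$ induces a nontrivial automorphism on a copy of $S$. In both cases $i(y)$ divides $|x^G|$ for some $1\ne y\in\Aut(S)$, and so $m\ge i(y)_{r'}\ge2$.

If $S=\Alt_n$ with $n\ge7$, then $n\le2m+1$ by Lemma \ref{alt}. If $S$ is of Lie type, then $|S|\le q^{4l^2}$, and $q^{\delta l}\le m$ by Lemma \ref{growth}. Hence $\log|S|$ is at most a constant multiple of $(\log m)^2$. The finitely many remaining groups are covered by enlarging $\gamma$.
\end{proof}

We end with some examples which mark the limits of these results. If $2m+1\ge5$ is a prime power $r^a$, then a transposition of $\Sym_{2m+1}$ has class size $mr^a$. A reflection in $PGL_n(3)$ with $n\ge3$ has class size $3^{n-1}m$ with $m=(3^n-1)/2$, and $\log|PSL_n(3)|$ grows like $(\log m)^2$. So neither bound in Theorem \ref{cofactor} can be essentially improved.

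The number of nonabelian composition factors is not bounded in terms of $m$. In $G=\Sym_5\wr C_{5^a}$, a transposition in one coordinate has class size $2\cdot5^{a+1}$, and its class generates the whole base group. An involution in one coordinate of $\Alt_5\wr C_{5^a}$ behaves in the same way, with class size $3\cdot5^{a+1}$. Thus $N/R(N)$ need not be almost simple, and the statements of \cite[Theorem D]{bs2} and \cite[Theorem B]{bs3} should be amended to allow several simple factors, as in Theorem \ref{general}.

Finally, Theorem \ref{general} has no analogue for three primes. An iterated wreath product of copies of $\Alt_5$ is a $\{2,3,5\}$-group generated by a single conjugacy class, and such groups have arbitrarily large nonsolvable length.

\end{document}
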